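\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\B}{\mathbf{B}}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\sI}{\mathrm{I}}
\newcommand{\acts}{\curvearrowright}

\begin{document}

\title[A short proof of rigidity of stabilizers]{A short proof of the rigidity of stabilizers for actions of finite f-invariant entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seward proved that if an action of a non-cyclic free group has finite f-invariant entropy, then in each of its factors almost every point either has trivial stabilizer or is an atom with finite orbit. We give a short proof of this theorem. A failure of the conclusion yields a tower of sets modeled on a finite graph with more edges than vertices. Cutting the tower into many columns gives finite partitions on which Bowen's function $F$ tends to negative infinity, whereas finite f-invariant entropy bounds $F$ from below. The only fact about f-invariant entropy that we quote is the theorem of Bowen which makes it well defined.
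\end{abstract}

\maketitle

\section{Introduction}

The f-invariant entropy was introduced by Bowen \cite{B10a} in order to distinguish Bernoulli shifts over free groups. It can take the value $-\infty$, and Seward \cite{S16} discovered that merely avoiding this value severely constrains the stabilizers of an action and of all its factors. The purpose of this paper is to derive Seward's theorem directly from the definition of the invariant.

We first recall that definition. Let $G$ be a free group with a finite free generating set $S$, put $r = |S|$, and write $\B_n$ for the set of elements of word length at most $n$. Suppose that $G$ acts on a standard probability space $(X, \mu)$, preserving the measure. To a countable partition $\beta$ of $X$ with finite Shannon entropy $\sH(\beta)$ one attaches the number
\[
F(\beta) = (1 - 2r) \cdot \sH(\beta) + \sum_{s \in S} \sH(\beta \vee s \cdot \beta).
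\]
The f-invariant entropy is defined when the action has a generating partition $\alpha$ with $\sH(\alpha) < \infty$, and it is then
\begin{equation} \label{EQ DEF}
f_G(X, \mu) = \lim_{n \rightarrow \infty} F \Big( \bigvee_{g \in \B_n} g \cdot \alpha \Big) \in [-\infty, \infty).
\end{equation}
By an \emph{atom} we mean a point of positive measure. Here is the theorem to be proved.

\begin{thm}[Seward, {\cite[Theorem 1.1]{S16}}] \label{INTRO STAB}
Suppose that $r > 1$ and that $f_G(X, \mu)$ is defined and different from $-\infty$. Let $(Y, \nu)$ be an arbitrary factor of $(X, \mu)$. Then, outside a $\nu$-null set, each point of $Y$ with non-trivial stabilizer is an atom. In particular, outside this null set only countably many points have non-trivial stabilizer, and every stabilizer is trivial or of finite index in $G$.
\end{thm}

Ergodicity is not assumed, and the factor need not have a generating partition of finite entropy.

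The proof in \cite{S16}, which is the only earlier one we know, expands $f_G(X, \mu)$ as a series indexed by a well ordering of $G$. For an ergodic, atomless, non-free action, the series is shown to diverge by means of a growth estimate for entropies of balls, an inductive construction of words that can be shortened at most points, and an approximation argument. The general case then requires a formula for f-invariant entropy under ergodic decomposition and a separate argument for factors. Meyerovitch \cite{M16} later showed by other means that positive sofic entropy forces finite stabilizers on a set of positive measure. His argument applies to f-invariant entropy, but it needs positivity, and its conclusion does not concern factors.

We replace the steps of the original proof by one computation of $F$ on an explicit finite partition.

\begin{prop} \label{INTRO PART}
Suppose that $r > 1$, and let $G \acts (Y, \nu)$ be a measure preserving action on a standard probability space. Assume that the non-atoms with non-trivial stabilizer form a set of positive measure. Then there is $a > 0$ such that for each integer $N \geq 1$ some finite partition $\beta$ of $Y$ satisfies
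\[
F(\beta) \leq r \log 3 - a \log N.
\]
\end{prop}

Theorem \ref{INTRO STAB} follows because every finite partition of $X$ satisfies $F(\beta) \geq f_G(X, \mu) - \sH(\alpha)$. This bound is a form of Bowen's inequality for factors \cite[Theorem 1.7]{B10c}, which is also used in \cite{S16}; we prove it in a few lines below. To obtain the proposition, we find a set $A$ of measure $a > 0$ which is fixed pointwise by two non-commuting elements, and whose translates by a ball form the vertices of a finite connected graph $(V, E)$. The two elements give two independent cycles, so $|E| > |V|$. We then cut $A$ into $N$ equal pieces and copy this partition to every vertex. In the resulting bound for $F$, each vertex contributes $a \log N$ and each edge contributes $-a \log N$.

Several ideas here have precedents. Recurrence is used to pass from one stabilizing element to two non-commuting ones in Tucker-Drob's proof that free groups are shift-minimal \cite[Theorem 5.1]{TD12}. The description of subgroups of free groups by labeled graphs is that of Stallings \cite{St83}. Our computation is an entropy analogue of the classical first moment argument showing that a large random regular graph is unlikely to contain a given graph with more edges than vertices (see \cite{Wo99}). For Bernoulli shifts the lower bound on $F$ is known as the edge-vertex entropy inequality, and testing it on well chosen partitions is an established method (see for instance \cite{BS18}, \cite{BGH}, \cite{BGV}). Finally, Shomroni \cite[Theorem 3.37 and Corollary 3.38]{Sh26} has recently used Euler characteristics of labeled graphs to sharpen Bowen's inequality for factors when a generating partition is invariant under a non-cyclic subgroup. That result concerns stabilizers of partitions rather than of points, and it rests on an inequality for polymatroids which is not needed here.

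\subsection*{Organization}
Section \ref{SEC PRE} fixes notation and proves the lower bound on $F$. The set $A$ and its graph are constructed in Section \ref{SEC TOWER}. Section \ref{SEC MAIN} contains the proofs of Proposition \ref{INTRO PART} and Theorem \ref{INTRO STAB}, and closes by observing that the argument extends from factors to weakly contained actions.

\section{Preliminaries} \label{SEC PRE}

From now on $G$ has rank $r = |S| > 1$, and $|g|$ denotes word length with respect to $S$. Probability spaces are standard Borel, sets and partitions are Borel, and actions are by measure preserving Borel bijections.

For partitions of finite entropy we write $\sH(\beta / \gamma) = \sH(\beta \vee \gamma) - \sH(\gamma)$ for conditional entropy and $\sI(\beta, \gamma) = \sH(\beta) - \sH(\beta / \gamma)$ for mutual information. We use the following textbook facts (see \cite[Chapter 4]{W82}). A partition with $N$ classes has entropy at most $\log N$. The quantity $\sH(\beta / \gamma)$ is the average, over the classes $C$ of $\gamma$, of the entropy of $\beta$ for the normalized measure on $C$. It does not increase when $\gamma$ is refined, and it satisfies
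\begin{equation} \label{EQ CHAIN}
\sH(\beta / \gamma) \leq \sH(\xi) + \sH(\beta / \gamma \vee \xi).
\end{equation}
Since $\sI$ is symmetric, it follows that $\sI(\beta, \gamma)$ does not decrease when either partition is refined. In this notation
\begin{equation} \label{EQ F}
F(\beta) = (1 - r) \cdot \sH(\beta) + \sum_{s \in S} \sH(\beta / s \cdot \beta) = \sH(\beta) - \sum_{s \in S} \sI(\beta, s \cdot \beta).
\end{equation}

The definition of f-invariant entropy rests on the next theorem. It is proved in \cite{B10a} for finite partitions and in \cite[Section 5]{B10d} for partitions of finite entropy.

\begin{thm}[Bowen] \label{THM BOWEN}
For every generating partition $\alpha$ of finite Shannon entropy, the sequence in \eqref{EQ DEF} is non-increasing, and its limit is the same for all such $\alpha$. In particular $f_G(X, \mu) \leq F(\alpha)$ for all such $\alpha$.
\end{thm}

\begin{lem} \label{LEM LOWER}
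Let $\alpha$ be a generating partition for $G \acts (X, \mu)$ with $\sH(\alpha) < \infty$. Then every finite partition $\beta$ of $X$ satisfies $F(\beta) \geq f_G(X, \mu) - \sH(\alpha)$.
\end{lem}

\begin{proof}
The partition $\gamma = \alpha \vee \beta$ is generating and $\sH(\gamma) \leq \sH(\alpha) + \sH(\beta) < \infty$. Moreover $\sI(\gamma, s \cdot \gamma) \geq \sI(\beta, s \cdot \beta)$ for each $s \in S$. So Theorem \ref{THM BOWEN} and \eqref{EQ F} give $f_G(X, \mu) \leq F(\gamma) \leq \sH(\alpha) + F(\beta)$.
\end{proof}

\section{A Tower with Two Cycles} \label{SEC TOWER}

In this section $G \acts (Y, \nu)$ is as in Proposition \ref{INTRO PART}: the non-atoms with non-trivial stabilizer have positive measure. Entropy plays no role yet.

\begin{lem} \label{LEM TWO}
There are non-commuting elements $v, w \in G$ and a set $Z \subseteq Y$ of positive measure, containing no atoms, such that $v$ and $w$ fix each point of $Z$.
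\end{lem}

\begin{proof}
As $G$ is countable, there is $w \neq 1_G$ for which the set $W$ of non-atoms fixed by $w$ has positive measure. As $r > 1$, there is $t \in S$ with $w \notin \langle t \rangle$. Poincar\'{e} recurrence provides $m > |w|$ such that $Z = W \cap t^m \cdot W$ has positive measure. Both $w$ and $v = t^m w t^{-m}$ fix each point of $Z$.

Write $w = t^i u t^j$, where $u$ is a non-empty reduced word which neither begins nor ends with $t^{\pm 1}$. Since $|i + j| < m$, the words
\[
w v = t^i \, u \, t^{i + j + m} \, u \, t^{j - m} \qquad \text{and} \qquad v w = t^{i + m} \, u \, t^{i + j - m} \, u \, t^j
\]
are reduced. They begin with different powers of $t$, so $w v \neq v w$.
\end{proof}

Fix such $v$, $w$ and $Z$, and fix a ball $\B = \B_k$ containing $v$ and $w$.

\begin{lem} \label{LEM BASE}
There is a set $A \subseteq Z$ of positive measure such that, for all $g, h \in \B$, either $g \cdot A$ and $h \cdot A$ are disjoint or $g \cdot y = h \cdot y$ for every $y \in A$.
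\end{lem}

\begin{proof}
Identify $Y$ with a Borel subset of the real line. Let $J = (J_g)_{g \in \B}$ be a family of open intervals with rational endpoints, any two of which are equal or disjoint. Let $A_J$ be the set of $y \in Z$ such that $g \cdot y \in J_g$ for all $g \in \B$, and $g \cdot y = h \cdot y$ whenever $J_g = J_h$. Each $A_J$ satisfies the stated dichotomy. Each $y \in Z$ belongs to some $A_J$, as one sees by surrounding the distinct points of the finite set $\B \cdot y$ with disjoint intervals. There are only countably many families $J$, so some $A_J$ has positive measure.
\end{proof}

Fix such an $A$. Let $\Gamma$ be the finite directed graph whose vertex set and whose set of edges labeled $s \in S$ are
\[
V = \{g \cdot A : g \in \B\}, \qquad E_s = \{(g \cdot A, \ s g \cdot A) : g \in \B \text{ and } s g \in \B\}.
\]
Its full edge set $E$ is the disjoint union of the sets $E_s$, so loops and parallel edges with different labels are allowed. The vertices are pairwise disjoint subsets of $Y$, each of measure $\nu(A)$.

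\begin{lem} \label{LEM EULER}
$|E| \geq |V| + 1$.
\end{lem}

\begin{proof}
A reduced word $g = s_n \cdots s_2 s_1 \in \B$ determines a path
\[
A, \quad s_1 \cdot A, \quad s_2 s_1 \cdot A, \quad \ldots, \quad g \cdot A
\]
in $\Gamma$, where a letter $s^{-1}$ crosses an edge labeled $s$ backwards. Hence $\Gamma$ is connected, and its fundamental group is free of rank $|E| - |V| + 1$. The paths determined by $v$ and $w$ are closed. Reading the labels of a closed path at $A$ gives an element of $G$ which depends only on the homotopy class of the path, and concatenation of paths corresponds to multiplication in reverse order. Since $v$ and $w$ do not commute, the fundamental group is non-abelian, so its rank is at least $2$.
\end{proof}

\section{Stabilizers in Factors} \label{SEC MAIN}

It remains to cut the tower into columns and evaluate $F$.

\begin{proof}[Proof of Proposition \ref{INTRO PART}]
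Let $\B$, $A$ and $\Gamma$ be as in Section \ref{SEC TOWER}. Set $a = \nu(A)$ and $T = \bigcup_{g \in \B} g \cdot A$, so that $\nu(T) = |V| a$. Since $A$ contains no atoms, it can be partitioned into sets $A_1, \ldots, A_N$ of equal measure. Put
\[
P_i = \bigcup_{g \in \B} g \cdot A_i, \qquad \beta = \{P_1, \ldots, P_N, Y \setminus T\}.
\]
By Lemma \ref{LEM BASE},
\begin{equation} \label{EQ COL}
P_i \cap g \cdot A = g \cdot A_i \quad \text{for all } g \in \B.
\end{equation}
So the sets $P_i$ partition $T$, and $\beta$ is a partition of $Y$. Each $P_i$ has measure $|V| a / N \leq 1 / N$, and therefore
\begin{equation} \label{EQ VERT}
\sH(\beta) \geq |V| \cdot a \log N.
\end{equation}

Fix $s \in S$, and let $T_s \subseteq T$ be the union of the terminal vertices of the edges in $E_s$. Distinct edges in $E_s$ have distinct terminal vertices, because $s$ acts bijectively. Thus $\nu(T_s) = |E_s| a$. If $g$ and $s g$ lie in $\B$, then \eqref{EQ COL} gives
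\[
s \cdot P_i \cap s g \cdot A = s g \cdot A_i = P_i \cap s g \cdot A.
\]
Hence $\beta$ and $s \cdot \beta$ induce the same partition of $T_s$. Let $\xi = \{Y \setminus T, \ T_s, \ T \setminus T_s\}$. A class of $s \cdot \beta \vee \xi$ which lies in $Y \setminus T$ or in $T_s$ is contained in a single class of $\beta$. A class which lies in $T \setminus T_s$ meets at most $N$ classes of $\beta$. So by \eqref{EQ CHAIN},
\begin{equation} \label{EQ EDGE}
\sH(\beta / s \cdot \beta) \leq \sH(\xi) + \sH(\beta / s \cdot \beta \vee \xi) \leq \log 3 + (|V| - |E_s|) \cdot a \log N.
\end{equation}

Substitute \eqref{EQ VERT} and \eqref{EQ EDGE} into \eqref{EQ F}. Since $1 - r < 0$, we obtain
\begin{align*}
F(\beta) &\leq (1 - r) |V| \cdot a \log N + r \log 3 + (r |V| - |E|) \cdot a \log N \\
&= r \log 3 - (|E| - |V|) \cdot a \log N.
\end{align*}
By Lemma \ref{LEM EULER}, this is at most $r \log 3 - a \log N$.
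\end{proof}

\begin{proof}[Proof of Theorem \ref{INTRO STAB}]
Let $\alpha$ be a generating partition of $X$ with $\sH(\alpha) < \infty$. Pulling a finite partition $\beta$ of $Y$ back to $X$ does not change the value of $F$, so Lemma \ref{LEM LOWER} gives
\begin{equation} \label{EQ LOWER}
F(\beta) \geq f_G(X, \mu) - \sH(\alpha) > -\infty.
\end{equation}
This bound does not depend on $\beta$. By Proposition \ref{INTRO PART}, the non-atoms of $Y$ with non-trivial stabilizer must therefore form a null set. For the remaining assertions, note that $\nu$ has only countably many atoms. All points in the orbit of an atom have the same positive measure, so the orbit is finite and the stabilizer has finite index.
\end{proof}

The factor map was used only to obtain \eqref{EQ LOWER}, and a weaker relation suffices for that. One says that $G \acts (Y, \nu)$ is \emph{weakly contained} in $G \acts (X, \mu)$ if, given a partition $\{P_1, \ldots, P_n\}$ of $Y$, a finite set $K \subseteq G$ and $\epsilon > 0$, there is a partition $\{Q_1, \ldots, Q_n\}$ of $X$ with $|\nu(P_i \cap g \cdot P_j) - \mu(Q_i \cap g \cdot Q_j)| < \epsilon$ for all $i, j$ and all $g \in K$.

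\begin{cor}
Theorem \ref{INTRO STAB} remains true when $G \acts (Y, \nu)$ is only assumed to be weakly contained in $G \acts (X, \mu)$.
\end{cor}

\begin{proof}
For $\beta = \{P_1, \ldots, P_n\}$ with $n$ fixed, $F(\beta)$ is a continuous function of the finitely many numbers $\nu(P_i \cap s \cdot P_j)$, $s \in S$. So Lemma \ref{LEM LOWER} still yields \eqref{EQ LOWER}, and the rest of the proof is unchanged.
\end{proof}

\end{document}
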